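# Unimodal h\*-vectors for alcoved polytopes of small codegree, with applications to posets and matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** There is an absolute constant $\varepsilon>0$ such that every $d$-dimensional alcoved polytope of codegree at most $\varepsilon d$ has a unimodal $h^*$-vector. This proves the unimodality form of Neggers' conjecture for all posets whose height is at most a fixed fraction of their size. It also proves the De Loera–Haws–Köppe conjecture for all but an exponentially small proportion of connected lattice path matroids. A quantitative version proves the latter conjecture for all but finitely many sparse paving matroids, and in particular for all but finitely many hypersimplices.

## 1. Introduction

Let $P$ be a $d$-dimensional lattice polytope, and let $L(t)$ count the lattice points of $tP$. The $h^*$-vector is defined by
$$\sum_{t\ge0}L(t)z^t=\frac{\sum_k h^*_kz^k}{(1-z)^{d+1}}.$$
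The *codegree* of $P$ is the least $m\ge1$ such that $mP$ has an interior lattice point. It is at most $d+1$.

The polytope is *alcoved* if, in suitable lattice coordinates, it is defined by integer bounds on the $x_i$ and the $x_i-x_j$. Order polytopes are alcoved. So are the base polytopes of uniform matroids, lattice path matroids and positroids [LP1, LP2].

We study three open problems.

1. De Loera, Haws and Köppe [DHK] conjectured that every matroid base polytope has a unimodal $h^*$-vector.
2. Neggers [Ne] and Stanley conjectured that the descent polynomial of the linear extensions of a labelled poset is real-rooted. This is false [Br1, Ste], but unimodality remains open. For natural labellings, this polynomial is the $h^*$-polynomial of the order polytope.
3. Sinn and Sjöberg [SS] asked whether all alcoved polytopes have unimodal $h^*$-vectors.

Benedetti, Knauer and Valencia-Porras [BKV] showed that the first two problems meet exactly in the snake matroids. They also classified the Gorenstein lattice path matroids, which satisfy the first conjecture.

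### Previous results

**Matroids.** Unimodality is known for:

- Gorenstein base polytopes [APPS];
- certain snakes [KMR] and minimal matroids [Fe1];
- wheels and whirls [CF];
- matroids of rank or corank two [FJS, Fu];
- uniform matroids of rank three, or of fixed rank and sufficiently large size, by Adiprasito and Zhang (see [Fu, §1]).

Real-rootedness fails already in rank two [Fu].

**Posets.** Unimodality is known for graded and sign-graded posets [RW, Br2], series-parallel posets [Wa], and naturally labelled posets of width two [AJ]. Real-rootedness was recently proved for zigzags [To], crowns [CF] and generalized snake posets [BJ].

**Alcoved polytopes.** Unimodality is known when there are interior lattice points and every facet is at lattice distance one from the set of them [SS].

A good triangulation is not enough. Ferroni [Fe3] found polytopes with regular unimodular flag triangulations whose $h^*$-vectors are not unimodal.

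### New results

**Theorem A.** *There is an absolute constant $\varepsilon>0$ such that every $d$-dimensional alcoved polytope of codegree at most $\varepsilon d$ has a unimodal $h^*$-vector.*

The *height* of a poset is the number of elements in a longest chain.

**Corollary B.** *The following polytopes have unimodal $h^*$-vectors.*

1. *The order polytope of any poset with $d$ elements and height at most $\varepsilon d/2$.*
2. *The base polytope of any lattice path matroid on $n$ elements whose diagram contains a snake on $n$ elements with no strip longer than $\varepsilon n/4$ cells. This covers all but an exponentially small proportion of connected diagrams, and of snakes.*
3. *Any alcoved polytope of dimension at least $1/\varepsilon$ with an interior lattice point.*
4. *The dilate $tP$, for every alcoved polytope $P$ of any dimension and every integer $t\ge4/\varepsilon$.*

Arbitrary labellings cost only a logarithm.

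**Theorem C.** *There is an absolute constant $\varepsilon'>0$ such that every labelled poset with $d\ge2$ elements and height at most $\varepsilon'd/\log d$ has a unimodal descent polynomial.*

The estimates are also strong enough to reach polytopes that are not alcoved.

**Theorem D.** *There is an absolute constant $n_0$ such that every sparse paving matroid on at least $n_0$ elements, of any rank, has a unimodal $h^*$-vector. In particular, this holds for uniform matroids.*

Asymptotically almost all matroids are conjectured to be sparse paving [MNWW].

We do not settle the three problems in full. The constants $\varepsilon,\varepsilon'$ are very small, and $n_0$ is very large.

### Method

The $h^*$-vector counts periodic linear extensions by descents. For the first coefficients we use a counting argument (Section 3).

For the middle coefficients (Section 4), we reshuffle short blocks of a random linear extension. This writes the descent distribution as a mixture of real-rooted distributions. We then use Prékopa's theorem to show that their means are much more concentrated than any one of the distributions.

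Applying convexity inequalities to linear extensions goes back to Stanley [St]. Local limit theorems for descents of unrestricted permutations are known; see for example [CCHT].

We use the following results.

- **(T1)** [Ath, Theorem 1.3] If $P$ has a regular unimodular triangulation, then $h^*_{\lfloor(d+1)/2\rfloor}\ge\dots\ge h^*_d$. Alcoved polytopes have such a triangulation [LP1].
- **(T2)** [Pr] Marginals of log-concave functions are log-concave.
- **(T3)** [HKS] Let $A,B,C\subset\mathbb Z^d$ be finite. If $\lfloor(a+b)/2\rfloor$ and $\lceil(a+b)/2\rceil$ lie in $C$ for all $a\in A$ and $b\in B$, then $|A||B|\le|C|^2$.
- **(T4)** [SV] The descent polynomial of the permutations of a finite set of numbers with prescribed last letter is real-rooted. So is the $h^*$-polynomial of any dilated unimodular simplex.
- **(T5)** (Harris's inequality.) Increasing events in independent random variables are positively correlated.

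## 2. Alcoves as periodic linear extensions

This section is a periodic form of Stanley's theory of $P$-partitions; compare [LP1].

Put $n=d+1$ and write
$$P=\{x\in\mathbb R^n/\mathbb R\mathbf 1:\ x_i-x_j\le c_{ij}\},\qquad c_{ij}\in\mathbb Z .$$
We identify $\mathbb R^n/\mathbb R\mathbf 1$ with $\mathbb R^d$ by setting $x_1=0$. Throughout, $m$ is the codegree of $P$.

Let $\Pi=[n]\times\mathbb Z$ and $\tau(i,a)=(i,a+1)$. A function $y:\Pi\to\mathbb R$ *has period $t$* if $y(\tau v)=y(v)+t$. Equivalently, $y(i,a)=x_i+ta$ for some $x\in\mathbb R^n$.

Order $\Pi$ by declaring $(i,a)\le(j,b)$ if $x_i+a\le x_j+b$ for all $x\in P$. This order is $\tau$-invariant. The dilate $tP$ is the set of order-preserving functions of period $t$, modulo constants. An interior lattice point of $mP$ gives a function $\rho:\Pi\to\mathbb Z$ of period $m$ with
$$\rho(w)\ge\rho(v)+1\quad\text{whenever }v<w. \tag{2.1}$$
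We normalize $\rho(v_0)=0$, where $v_0=(1,0)$.

An *extension* is a bijection $\pi:\mathbb Z\to\Pi$ such that $\pi_{i+n}=\tau\pi_i$, and $\pi_i<\pi_j$ implies $i<j$. An *alcove* is an extension up to a shift of the index. Let $\mathcal A$ be the set of alcoves.

For fixed $\pi$, the *gaps*
$$g_i=y(\pi_{i+1})-y(\pi_i),\qquad i\in\mathbb Z/n,$$
are unimodular coordinates on the space of pairs $(x,t)$, and $\sum g_i=t$. Thus the alcoves index unimodular simplices that tile $P$, and $\operatorname{vol}P=|\mathcal A|/d!$.

Call $i\in\mathbb Z/n$ a *bump* if $\pi_i<\pi_{i+1}$, and a *jump* otherwise. At a jump we may *swap* $\pi_i$ and $\pi_{i+1}$, together with all their translates, to obtain another extension.

A *labelling* is an injective function $\omega:\Pi\to\mathbb R$ of period $1$. It is *natural* if it preserves order. Call $i\in\mathbb Z/n$ a *descent* if $\omega(\pi_i)>\omega(\pi_{i+1})$, and an *ascent* otherwise. Let $h_k$ count the alcoves with $k$ descents.

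Let $L_\omega(t)$ count, modulo constants, the order-preserving $y:\Pi\to\mathbb Z$ of period $t$ such that $y(v)<y(w)$ whenever $v<w$ and $\omega(v)>\omega(w)$. For $t\ge1$, sort $\Pi$ by $y$ and break ties by $\omega$. This produces an alcove. The functions producing a given alcove are those with all $g_i\ge0$ and with $g_i\ge1$ at its descents. Hence
$$L_\omega(t)=\sum_{k\le t}h_k\binom{t-k+d}{d}. \tag{2.2}$$
This also holds for $t=0$, when both sides are $1$ if $\omega$ is natural and $0$ otherwise.

A generic point of $P$ gives a natural labelling. For natural labellings, $L_\omega=L$ and $h_k=h_k^*$.

For a labelled poset with $d$ elements, let $P$ be its order polytope. Rescale the labels into $(0,1)$ and put $\omega(v_0)=0$. Then $\sum h_kz^k$ is the usual descent polynomial, and $m$ is the height plus one.

We record two further estimates. First,
$$t^d\operatorname{vol}P\le L(t)\le(t+m)^d\operatorname{vol}P. \tag{2.3}$$
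The lower bound holds because rounding down maps $tP$ to its lattice points. The upper bound holds because, by (2.1), the disjoint cubes $y+\rho+[0,1)^d$ lie in $(t+m)P$. Second, adding $\rho$ shows that
$$L(t-m)\le L_\omega(t)\le L(t)\qquad(t\ge m). \tag{2.4}$$

## 3. The first coefficients

In this section we assume $m\le10^{-6}n$. Put $\delta_0=10^{-13}$.

**Lemma 3.1.** *Let $2\le t\le10^{-12}n$ and $N=n/t$. The number of alcoves with at most $10t$ jumps is at most $L(t)N^{-10t}$.*

*Proof.* Put $a=\lceil t/2\rceil$, $b=\lfloor t/2\rfloor$ and $J=20a$. Then $b\ge t/3$ and $10t\le J\le20t$.

Let $\Phi$ be the set of order-preserving $\phi:\Pi\to\mathbb Z$ of period $J$, with $\phi(v_0)=0$, whose fibres are chains. Given an alcove with at most $10t$ jumps, cut it at $J$ positions modulo $n$, including all its jumps, and number the pieces consecutively. This gives an element of $\Phi$ that determines the alcove. So it suffices to bound $|\Phi|$.

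*Each $\phi$ produces many lattice points of $tP$.* The functions
$$\alpha=\lfloor\phi/20\rfloor,\qquad \beta=\lfloor b\rho/m\rfloor$$
preserve order and have periods $a$ and $b$. Call the nonempty fibres of $(\alpha,\beta)$ *cells*.

By (2.1), a fibre of $\beta$ meets a chain in at most $m/b+1\le4\cdot10^{-6}N$ elements. A fibre of $\alpha$ is a union of $20$ chains. Hence each cell has at most $\ell=8\cdot10^{-5}N$ elements. The map $\tau$ permutes the cells freely, and the sizes of orbit representatives sum to $n$.

Choose a down-set in each cell, compatibly with $\tau$, and let $D$ be their union. Then
$$y=\alpha+\beta-\mathbf 1_D$$
has period $t$. It preserves order within each cell. It also preserves order between cells, since $\alpha+\beta$ increases by at least one along any relation joining different cells.

A cell $C$ has at least $|C|+1$ down-sets. By concavity of $\log(1+x)$, the number of choices of $D$ is at least
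$$\prod_C(|C|+1)\ge(1+\ell)^{n/\ell}\ge N^{6250t}.$$
Here the product is over orbit representatives, and we used $n/\ell=12500t$ and $\ell\ge\sqrt N$.

*Each lattice point is produced few times.* Since $y(v_0)\in\{0,-1\}$, at most $2L(t)$ functions $y$ occur. The pair $(y,\phi)$ determines $D$.

Fix one $\phi$ producing $y$, and let $\phi'$ be any other. Then $|\alpha-\alpha'|\le1$, so $|\phi-\phi'|\le39$. On a fibre $F$ of $\phi$, which is a chain, $\phi'$ is monotone with $79$ possible values. This leaves at most $(|F|+1)^{78}$ possibilities on $F$. By the AM–GM inequality over the $J$ fibres in a period, the number of possible $\phi'$ is at most
$$(1+n/J)^{78J}\le N^{1560t}.$$

Therefore $|\Phi|\,N^{6250t}\le2L(t)N^{1560t}$, which proves the lemma. ∎

**Proposition 3.2.**

(a) *If $\omega$ is natural, then $h_0\le h_1$, and $h_{k+1}\ge\frac32h_k$ for $1\le k\le\delta_0n$.*

(b) *If $m\le d/(7\log_2(n+1))$, then for every labelling, $h_{k+1}\ge h_k$ for $0\le k\le\delta_0n$.*

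*Proof.* Put $t=k+1$ and $N=n/t$. Let $F$ be the number of alcoves with at most $5t$ jumps.

An alcove with $k$ descents and more than $5t$ jumps has at least $2t$ jumps $i$ such that $i-1,i,i+1$ are all ascents. Swapping at such an $i$ creates exactly one descent. The new alcove, together with this descent, determines the old alcove and the jump. Thus $t\,h_{k+1}\ge2t(h_k-F)$, that is,
$$h_{k+1}\ge2(h_k-F). \tag{3.1}$$
Also, (2.2) gives
$$L_\omega(t)\le\binom{n+t}{t}\max_{i\le t}h_i\le(2eN)^t\max_{i\le t}h_i. \tag{3.2}$$

(a) Since $m<n$, the poset $\Pi$ is not a chain. So the unique alcove without descents has a jump, and swapping there gives $h_1\ge1=h_0$.

Suppose $k\ge1$ is the least failure. Then $\max_{i\le t}h_i\le\frac32h_k$, and $h_k<4F$ by (3.1). Now (3.2) and Lemma 3.1 give
$$L(t)<6F(2eN)^t\le6(2eN)^tN^{-10t}L(t).$$
This is impossible because $N\ge10^{12}$.

(b) The functions counted by $L_\omega(t)$ are defined by integer bounds on the $x_i-x_j$ that depend affinely on $t$. Such bounds are preserved by rounding all coordinates down, or all up. By (T3), the sequence $L_\omega(t)$ is log-concave. By (2.2), it is nondecreasing.

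First let $k\le2m$. We may assume $L_\omega(k)>0$, since otherwise $h_k=0$. By (2.3) and (2.4),
$$\frac{L_\omega(7m)}{L_\omega(k)}\ge\frac{L(6m)}{L(2m)}\ge2^d.$$
Log-concavity gives $L_\omega(k+1)/L_\omega(k)\ge2^{d/(7m)}\ge n+1$. Since $\binom{j+1+d}{d}\le n\binom{j+d}{d}$, equation (2.2) yields
$$h_{k+1}\ge L_\omega(k+1)-nL_\omega(k)\ge L_\omega(k)\ge h_k.$$

Now suppose $k>2m$ is the least failure. Then $\max_{i\le t}h_i=h_k<2F$. Since $t-m\ge t/2$, Lemma 3.1 applied to $t-m$, together with (2.4), gives $F\le L_\omega(t)N^{-5t}$. This contradicts (3.2) as before. ∎

## 4. The middle coefficients

Put $p_k=h_k/|\mathcal A|$ and $u=\sqrt n/100$.

**Proposition 4.1.** *There are absolute constants $A,\varepsilon_1>0$ with the following property. If $m\le\varepsilon_1n$, then for every labelling there is a real $\mu$, with $|\mu-n/2|\le m$, such that:*

1. *$p_{k+1}-p_k\ge e^{-An}$ for $\delta_0n\le k\le\mu-2u$;*
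2. *$p_{k-1}-p_k\ge e^{-An}$ for $\mu+2u\le k\le(1-\delta_0)n$;*
3. *$p_{k+1}-2p_k+p_{k-1}\le-e^{-An}$ for $|k-\mu|\le3u$.*

We will choose a small absolute constant $\delta$, then $A$, and finally $\varepsilon_1\le\delta$. Since $m\ge1$, we have $n\ge1/\varepsilon_1$. So $n$ may be assumed large in terms of $\delta$.

Let $\Omega$ be the set of extensions up to shifts of the index by multiples of $n$. Each alcove has exactly $n$ representatives in $\Omega$. Choose $\pi\in\Omega$ uniformly, and let $X$ be its number of descents. Then $\mathbb P(X=k)=p_k$.

### 4.1. Concentration of bumps

Let $R$ be a $\tau$-invariant set of pairs $(v,w)$ with $v<w$. Let $b_R$ count the *$R$-bumps*, meaning the $i\in\mathbb Z/n$ with $(\pi_i,\pi_{i+1})\in R$. Let $\nu$ count the pairs $(i,j)\in\mathbb Z/n\times\{1,2\}$ with $\pi_i<\pi_{i+j}$.

For real $s$, let $K_s$ consist of the pairs $(y,t)$, where $t>0$ and $y$ is a function of period $t$ modulo constants, such that
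$$y(w)-y(v)\ge\begin{cases}-s&\text{if }(v,w)\in R,\\ 0&\text{for all other }v<w.\end{cases}$$
Define
$$V(s)=\frac1{|\mathcal A|}\int_{K_s}e^{-t}\,dy\,dt.$$

In gap coordinates we see that $V(0)=1$. Under the resulting probability measure on $K_0$, the alcove is uniform, and the gaps are independent exponential variables of mean one.

For $s\ge0$, translation by $s(\rho,m)$ maps $K_s$ into $K_0$, and $K_0$ into $K_{-s}$. Hence $0<V<\infty$ everywhere, and
$$V(s)\le e^{ms}\qquad(s\ge0). \tag{4.1}$$

**Lemma 4.2.** *There is $a_R\in[0,m]$ such that, for $|s|\le1/2$,*
$$\mathbb E\exp\bigl(s(b_R-a_R)-3s^2\nu-n|s|^3\bigr)\le1.$$

*Proof.* The constraints are linear in $(y,t,s)$, so $\log V$ is concave by (T2). Let $a_R$ be its right derivative at $0$. Then $V(s)\le e^{a_Rs}$ for all $s$. Monotonicity of $V$ and (4.1) give $0\le a_R\le m$. It remains to bound $V(\pm s)$ from below for $0<s\le1/2$.

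*The bound for $V(-s)$.* Given $\pi$, a point of $K_0$ lies in $K_{-s}$ provided that:

- $g_i\ge s$ at every $R$-bump;
- $g_i+g_{i+1}\ge s$ whenever $\pi_i<\pi_{i+2}$;
- $g_i+g_{i+1}+g_{i+2}\ge s$ for all $i$.

These events are increasing in the gaps. By (T5),
$$V(-s)\ge\mathbb E\bigl[e^{-sb_R}(1-s^2/2)^\nu(1-s^3/6)^n\bigr]\ge\mathbb E\,e^{-sb_R-s^2\nu-ns^3}.$$

*The bound for $V(s)$.* Let $I$ be a set of pairwise nonadjacent $R$-bumps of an alcove. Take a point in its cone with positive gaps and with $g_i<s$ for $i\in I$. For each $i\in I$, exchange the values of $y$ at $\pi_i$ and $\pi_{i+1}$, periodically.

This operation preserves volume and $t$, and its result lies in $K_s$. The relations violated by the result are exactly the exchanged pairs. So the result determines $I$ and the original point. Therefore
$$V(s)\ge\mathbb E\sum_I\lambda^{|I|},\qquad\lambda=1-e^{-s}.$$

The inner sum is the independence polynomial $Z(H)$ of a graph $H$ with $b_R$ vertices and maximum degree at most two. Deleting a vertex divides $Z$ by at most $1+\lambda$. Writing $N[i]$ for the closed neighbourhood of a vertex $i$, we get
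$$\frac{Z(H)}{Z(H-i)}=1+\lambda\frac{Z(H-N[i])}{Z(H-i)}\ge1+\frac{\lambda}{(1+\lambda)^2}\ge e^{s-3s^2}.$$
The last step uses $s-\frac52s^2\le\lambda/(1+\lambda)^2\le s$. Deleting the vertices one at a time gives $V(s)\ge\mathbb E\,e^{(s-3s^2)b_R}$. Since $b_R\le\nu$, the lemma follows. ∎

### 4.2. Most blocks are antichains

Put $B=\lceil1/\delta\rceil$. Partition $\mathbb Z/n$ into intervals, called *blocks*, with lengths in $[B,2B]$. There are at most $\delta n$ blocks. Lift them periodically to $\mathbb Z$.

A block is *bad* if $\pi$ places two comparable elements in it, and *good* otherwise. Let $G$ be the event that the bad blocks in one period have total length at most $\delta n$.

**Lemma 4.3.** *For any $\delta$ and $A$, if $\varepsilon_1$ is small enough, then $\mathbb P(G^c)\le e^{-An}$.*

*Proof.* Let $R$ contain all relations. Equip $\pi$ with independent exponential gaps, obtaining a point $(y,t)\in K_0$.

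In each bad block choose a pair $v<w$, depending only on $\pi$. Call the pair *short* if $y(w)-y(v)<4B$. Given $\pi$, these events are independent, and each has probability at least $1/2$ by Markov's inequality. Let $W$ be the number of short pairs in one period.

Fix an integer $D\ge3$. For each short pair choose $j\in\{0,\dots,D\}$, and lower $y$ by $4Bj$ on the orbit of its upper element. The resulting function $y'$ lies in $K_{4BD}$.

We can recover $y$ and all the choices from $y'$. For $w\in\Pi$, consider
$$\max_{v<w}\bigl(y'(v)-y'(w)\bigr).$$
If $w$ was not moved, this is negative. If $w$ was lowered by $4Bj$ with $j\ge1$, it lies strictly between $4B(j-1)$ and $4Bj$, because the partner of $w$ was not moved.

The modifications are piecewise translations fixing $t$. The factor $n$ arising from the representatives in $\Omega$ cancels against $|\Omega|=n|\mathcal A|$. Hence
$$\mathbb E\,(D/2)^{\#\text{bad blocks}}\le\mathbb E\,(D+1)^W\le V(4BD)\le e^{4BDm}.$$
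On $G^c$ there are at least $\delta n/(2B)$ bad blocks. Thus
$$\mathbb P(G^c)\le e^{4BD\varepsilon_1n}(D/2)^{-\delta n/(2B)}.$$
Choose $D$ large, and then $\varepsilon_1$ small. ∎

### 4.3. A mixture of real-rooted distributions

Let $\mathcal F$ record the set of elements in each block, the first element of each block, and the whole order in each bad block. The event $G$ is $\mathcal F$-measurable. Put
$$f(k)=\mathbb P(X=k\mid\mathcal F),\qquad \bar X=\mathbb E[X\mid\mathcal F].$$

**Lemma 4.4.** *The distribution $f$ is that of a sum of at most $n$ independent Bernoulli variables. If $\delta$ is small, then on $G$ its variance lies in $[n/25,n/4]$, and*
$$f(k)\ge(2B)^{-n}\qquad\text{for }3\delta n\le k\le(1-3\delta)n.$$

*Proof.* Given $\mathcal F$, the remaining elements of the good blocks are in independent uniformly random orders. So $X$ is a constant plus one independent term for each good block. That term counts the descents of a word $a\sigma b$. Here $a$ and $b$ are the labels of the first elements of this block and the next, and $\sigma$ is a uniform permutation of the other labels.

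Replacing the smallest label by a new largest label changes the number of descents of $a\sigma b$ by an amount independent of $\sigma$. Repeat this until $a$ is smallest. By (T4), the descent polynomial is then real-rooted. Hence $\sum f(k)z^k$ is real-rooted of degree at most $n$. This proves the first assertion and the upper bound on the variance.

In a good block of length $\ell$, the number of descents of $\sigma$ has variance $\ell/12$. The two end comparisons change the standard deviation by at most one. For large $B$, the block therefore contributes variance at least $\ell/20$. On $G$, the total is at least $(1-\delta)n/20\ge n/25$.

On $G$, sorting every $\sigma$ increasingly gives $X\le3\delta n$. Sorting every $\sigma$ decreasingly gives $X\ge(1-3\delta)n$. The support of $f$ is an interval, and there are at most $(2B)^n$ equally likely outcomes. ∎

The next lemma is the key estimate. Its variance scale $\sqrt\delta\,n$ is much smaller than the variance of $f$.

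**Lemma 4.5.** *If $\delta$ is small, there is $\mu$ with $|\mu-n/2|\le m$ such that $|\bar X-\mu|\le6\delta n$ on $G$, and*
$$\mathbb P\bigl(G,\ |\bar X-\mu|\ge x\bigr)\le2\exp\Bigl(-\frac{x^2}{72\sqrt\delta\,n}\Bigr)\qquad(x\ge0).$$

*Proof.* Let $R^+$ consist of the relations $v<w$ with $\omega(v)>\omega(w)$, and let $R^-$ consist of the others. Put $\xi_i=1$ at a descending jump, $\xi_i=-1$ at an ascending jump, and $\xi_i=0$ at a bump. Then
$$2X-n=b_{R^+}-b_{R^-}+\sum_i\xi_i.$$
Set $\mu=(n+a_{R^+}-a_{R^-})/2$, and define six variables:

- $Z_1=b_{R^+}-a_{R^+}$ and $Z_2=a_{R^-}-b_{R^-}$.
- $Z_3$ sums $\xi_i$ over the gaps just before the first elements of blocks.
- $Z_4$ sums $\xi_i$ over the gaps just after those elements.
- $Z_5$ and $Z_6$ sum $\xi_i$ over the remaining gaps inside bad blocks, at odd and even positions within the block respectively.

Every other $\xi_i$ compares two reshuffled elements of a good block, so it has conditional mean zero. Thus
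$$2(\bar X-\mu)=\mathbb E[Z_1+\dots+Z_6\mid\mathcal F].$$
On $G$ there are at most $2\delta n$ bumps, and $\nu\le5\delta n$. Since $m\le\delta n$, every $|Z_j|$ is at most $2\delta n$ on $G$. This gives $|\bar X-\mu|\le6\delta n$.

We claim that, for all real $s$ and every $j$,
$$\mathbb E[e^{sZ_j}\mathbf 1_G]\le\exp(2\sqrt\delta\,ns^2). \tag{4.2}$$
For $|s|\ge\sqrt\delta$, this follows from $|Z_j|\le2\delta n$. For $|s|\le\sqrt\delta$ and $j=1,2$, Lemma 4.2 bounds the left side by $\exp((15\delta+\sqrt\delta)ns^2)$, which suffices.

For $j\ge3$, the gaps in $Z_j$ involve disjoint pairs of positions. Swapping at one of their jumps reverses that sign and preserves the other signs. For $j=5,6$, it also preserves the set of elements in each block, and hence the bad blocks and the event $G$. For $j=3,4$, we discard $\mathbf 1_G$. Averaging over these swaps bounds the left side by $(\cosh s)^{\delta n}\le e^{\delta ns^2/2}$. This proves (4.2).

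By Jensen's inequality,
$$\mathbb E[e^{s(\bar X-\mu)}\mathbf 1_G]\le\frac16\sum_j\mathbb E[e^{3sZ_j}\mathbf 1_G]\le\exp(18\sqrt\delta\,ns^2).$$
Markov's inequality, optimized over $s$, finishes the proof. ∎

### 4.4. Proof of Proposition 4.1

We need standard estimates for Bernoulli sums. Write
$$\Delta f(k)=f(k+1)-f(k),\qquad \Delta^2f(k)=f(k+1)-2f(k)+f(k-1).$$

**Lemma 4.6.** *There are absolute constants $c,C>0$ such that the following holds for large $n$. Let $f$ be the distribution of a sum $S$ of independent Bernoulli variables, with mean $M$ and variance $\sigma^2\in[n/25,n/4]$. Then:*

(a) *$|\Delta f(k)|\le C/n$ and $|\Delta^2f(k)|\le Cn^{-3/2}$ for all $k$;*

(b) *$\Delta^2f(k)\le-cn^{-3/2}$ if $|k-M|\le4u$;*

(c) *$\Delta f(k)\ge cn^{-1/2}f(k)$ if $k\le M-u$;*

(d) *$f(k)\ge cn^{-1/2}e^{-C(k-M)^2/n}$ if $|k-M|\le n/100$.*

*Proof.* The characteristic function of $S-M$ has modulus at most $e^{-\sigma^2(1-\cos\theta)}$. For $|\theta|\le1$, it equals $\exp(-\sigma^2\theta^2/2+O(\sigma^2|\theta|^3))$. Fourier inversion gives
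$$\Delta^jf(k)=\sigma^{-1-j}\Bigl(\varphi^{(j)}\bigl((k-M)/\sigma\bigr)+o(1)\Bigr),\qquad j=0,1,2, \tag{4.3}$$
where $\varphi$ is the standard normal density. The error tends to zero as $\sigma\to\infty$, uniformly in $k$ and in the Bernoulli parameters.

This gives (a). It gives (b) because $4u/\sigma\le1/5$. It gives (c) at $k=\lfloor M-u\rfloor$ because $1/50\le u/\sigma\le1/20$. Log-concavity of $f$ extends (c) to smaller $k$.

For (d), let $f_\theta(i)$ be the distribution proportional to $e^{\theta i}f(i)$. It is again a Bernoulli sum. For $|\theta|\le1$, its variance lies in $[\sigma^2/e,e\sigma^2]$. This variance is the derivative of its mean with respect to $\theta$. So some $\theta$ with $|\theta|\le e|k-M|/\sigma^2\le1$ gives mean $k$. By Jensen's inequality and (4.3) for $f_\theta$,
$$f(k)=f_\theta(k)\,\mathbb E\,e^{\theta(S-k)}\ge cn^{-1/2}e^{\theta(M-k)}.$$
This proves (d). ∎

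*Proof of Proposition 4.1.* Put
$$\Lambda=\frac1{72\sqrt\delta},\qquad T=G\cap\{|\bar X-\mu|\le u\},\qquad p'(k)=\mathbb E[f(k)\mathbf 1_G].$$
By Lemma 4.5, for small $\delta$ we have $\mathbb P(G\setminus T)\le\min(1/4,c/(4C))$. Our final choice of $\varepsilon_1$ will ensure $\mathbb P(G^c)\le1/4$. Hence $\mathbb P(T)\ge1/2$.

*The centre.* If $|k-\mu|\le3u$, Lemma 4.6(a) and (b) give
$$\Delta^2p'(k)\le-\tfrac c4\,n^{-3/2}.$$

*Moderate distances.* Let $x=\mu-k$ satisfy $2u\le x\le n/200$. On $T$ we have $u\le\bar X-k\le2x$, so parts (c) and (d) apply. On $G$, a negative value of $\Delta f(k)$ requires $\bar X<k+u\le\mu-x/2$. By Lemma 4.5 and part (a),
$$\Delta p'(k)\ge\frac{c^2}{2n}e^{-4Cx^2/n}-\frac{2C}{n}e^{-\Lambda x^2/(4n)}\ge\frac{c^2}{4n}e^{-4Cx^2/n}.$$
The last step holds for a sufficiently small absolute $\delta$, because $x^2/n\ge4\cdot10^{-4}$.

*Large distances.* Let $\mu-k>n/200$ and $k\ge\delta_0n$. We may assume $3\delta\le\delta_0$. Everywhere on $G$ we have $\bar X-k\ge n/200-6\delta n\ge u$. By part (c) and Lemma 4.4,
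$$\Delta p'(k)\ge\tfrac c2\,n^{-1/2}(2B)^{-n}.$$

Applying Lemma 4.6 to $n-X$ gives the mirror estimates to the right of $\mu$.

Now fix $\delta$. Choose $A\ge2$ so that each of these bounds has absolute value at least $3e^{-An}$. Finally, use Lemma 4.3 to choose $\varepsilon_1$ with $\mathbb P(G^c)\le e^{-An}$. The sequence $p-p'$ is nonnegative with total mass at most $e^{-An}$. So it changes each first or second difference by at most $2e^{-An}$. ∎

## 5. Proofs of Theorems A and C and Corollary B

By Proposition 4.1, the differences $h_{k+1}-h_k$ in the range
$$\delta_0n\le k\le(1-\delta_0)n-1$$
are positive up to $\mu-2u$, negative from $\mu+2u-1$ on, and decreasing in between. So $h$ is unimodal once we know that the differences are nonnegative before this range and nonpositive after it.

**Proof of Theorem A.** Take $\varepsilon=\min(\varepsilon_1,10^{-6})$ and a natural labelling. Proposition 3.2(a) handles the initial differences, and (T1) handles the final ones. ∎

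**Proof of Theorem C.** For small $\varepsilon'$, Propositions 3.2(b) and 4.1 both apply. The former handles the initial differences. Reversing the order of the labels replaces $h_k$ by $h_{d-1-k}$. Applying Proposition 3.2(b) to the reversed labelling handles the final differences. ∎

**Proof of Corollary B.** Part 1 holds because the codegree of an order polytope is the height plus one. Part 3 is the case of codegree one.

For part 2, the matroid polytope is alcoved and contains the snake polytope, which has the same dimension $n-1$. The snake polytope is unimodularly equivalent to the order polytope of a fence [KMR, Theorem 4.7]. The height of that fence is the number of cells in the longest strip. So both polytopes have codegree at most $\varepsilon n/2\le\varepsilon(n-1)$.

Every connected diagram contains the snake along its upper boundary path. A strip of that snake has at most one more cell than the longest run of equal steps in the path. Among the $4^n$ pairs of paths, at most $2n\,2^{-a}4^n$ have a run of length $a$ in the first path. Connected diagrams are counted by the Catalan number $C_{n-1}\asymp4^nn^{-3/2}$. So the exceptional proportion is exponentially small. The same run estimate applies to snakes, which are encoded by binary words.

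For part 4, the codegree of $tP$ is at most $\lceil(d+1)/t\rceil$. This is at most $\varepsilon d$ when $d\ge2/\varepsilon$. If $d<2/\varepsilon$, then $t\ge d+1$. In that range the $h^*$-polynomial of $tP$ is real-rooted for every lattice polytope $P$ [Jo]. ∎

## 6. Sparse paving matroids: proof of Theorem D

Let $M$ be sparse paving of rank $r$ on $n$ elements, with $n$ large. By duality, assume $r\le n/2$. If $r\le1$, the base polytope is a unimodular simplex, so assume $r\ge2$.

The base polytope is obtained from the hypersimplex by imposing $\sum_{i\in H}x_i\le r-1$ for every circuit-hyperplane $H$. The barycentre of the hypersimplex satisfies these inequalities strictly, so the dimension is $d=n-1$.

Let $\lambda$ be the number of circuit-hyperplanes. Each $(r-1)$-set lies in at most one of them, so
$$\lambda\le\frac1{n-r+1}\binom nr.$$
Let $L(t)$ and $U_k$ denote the Ehrhart polynomial and $h^*$-coefficients of the hypersimplex. Ferroni's formulas [Fe1, Fe2] give the $h^*$-vector of $M$:
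$$h_k=U_k-D_k,\qquad D_k=\lambda\binom{r-1}{k-1}\binom{n-r-1}{k-1}.$$
Thus $D_k=0$ for $k>r$, and $\sum D_k\le4^n$. Also $h_1=\binom nr-\lambda-n\ge1=h_0$.

Let $r_0$ be a sufficiently large absolute constant.

### Case 1: $r\ge r_0$

The hypersimplex has codegree $m=\lceil n/r\rceil\le2n/r$. So Propositions 3.2(a) and 4.1 apply to $U$. By (2.3) with $t=0$,
$$\sum_kU_k\ge d!/m^d\ge(r/6)^d.$$
For large $r_0$, it follows that $\sum D_k<\frac12e^{-An}\sum U_k$. Hence the signs given by Proposition 4.1 persist for $h$. The final differences are unchanged, and they are nonpositive by (T1).

For the initial differences, it suffices to prove
$$D_j\le U_j/3\qquad(2\le j\le\delta_0n+1). \tag{6.1}$$
Indeed, Proposition 3.2(a) then gives $h_j\ge\frac23U_j\ge U_{j-1}\ge h_{j-1}$.

Put $N=n/j$, so that $N\ge10^{12}$. By (3.2) and the monotonicity of $U$ in this range, $U_j\ge L(j)(2eN)^{-j}$. Also $D_j\le\binom nr(eN)^{2j}$. So (6.1) follows from
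$$L(j)\ge\binom nrN^{4j}. \tag{6.2}$$
We prove (6.2) by combining two lower bounds.

First, put $i=\lfloor r/8\rfloor$. Counting vectors with $r-i$ entries equal to $2$, with $2i$ entries equal to $1$, and with all others zero gives
$$L(j)\ge L(2)\ge\binom nr\frac{\binom ri\binom{n-r}i}{\binom{2i}i}\ge\binom nr\Bigl(\frac{8n}r\Bigr)^i\ge\binom nr^{10/9}.$$

Second, put $a=\lfloor n/r\rfloor-1$, so that $a\ge n/(3r)$. Choose $r$ disjoint groups of $a+1$ coordinates and give each group sum $j$. This shows $L(j)\ge\binom{a+j}{j}^r$. This quantity is at least $N^{40j}$:

- If $j>a$, it is at least $2^{ar}\ge2^{Nj/3}\ge N^{40j}$.
- If $j\le a$, put $x=a/j\ge1$. Then $N\le3rx$, and the quantity is at least $(1+x)^{rj}\ge(3rx)^{40j}$ for large $r_0$.

Multiplying the first bound to the power $9/10$ by the second to the power $1/10$ proves (6.2).

### Case 2: $2\le r<r_0$

There are finitely many such ranks, so fix $r$ and let $n\to\infty$. Constants may now depend on $r$. For uniform matroids, this case is covered by the result of Adiprasito and Zhang. We give a direct argument.

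Let $T_p(\ell)$ be the coefficient of $q^\ell$ in $(1+q+\dots+q^{p-1})^n$. Inclusion–exclusion gives
$$L(t)=\sum_{j=0}^{r-1}(-1)^j\binom nj\,[q^{(r-j)t-j}](1-q)^{-n}.$$
Writing $(1-q)^{-n}=(1+\dots+q^{p-1})^n(1-q^p)^{-n}$ with $p=r-j$, we obtain
$$U_k=\sum_{j=0}^{r-1}(-1)^j\binom njT_{r-j}\bigl((r-j)k-j\bigr). \tag{6.3}$$
The main term $V_k=T_r(rk)$ is the $h^*$-coefficient of a dilated unimodular simplex.

*Small $k$.* Let $1\le k\le2\eta n$, where $\eta>0$ is a small constant, and put $N=n/k$. Then
$$V_k\ge\binom n{rk}\ge(N/r)^{rk}.$$
A nonzero term of (6.3) with $j\ge1$ and $p=r-j$ has absolute value at most
$$\frac{(2n)^{pk}}{(pk-j)!}\le(CN)^{pk}.$$
For $k\le r$, we also have $D_k=O(n^{r+k-2})=o(V_k)$. Hence $|h_k/V_k-1|\le1/10$ if $\eta$ is small and $n$ is large.

Raising a zero coordinate to one shows that $(\ell+1)T_r(\ell+1)\ge(n-\ell)T_r(\ell)$. Thus $V_k\ge2V_{k-1}$ in this range, and $h$ increases on $[0,2\eta n]$.

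*Large $k$.* If $k>(1-\frac1{r-1})n+r$, then $h_k=V_k$. For the remaining $k\ge\eta n$, choose $z>0$ so that the distribution proportional to $T_r(\ell)z^{\ell/r}$ has mean $rk$. These values of $z$ stay in a compact subset of $(0,\infty)$.

Put $F_p=\sum_{i<p}z^{i/p}$. The local limit theorem for sums of identically distributed variables, and the trivial coefficient bound, give
$$V_k\ge cn^{-1/2}F_r^nz^{-k},\qquad T_p(pk-j)\le F_p^nz^{-k+j/p}.$$
We have $F_p=(1-z)/(1-z^{1/p})$ for $z\ne1$, and $F_p=p$ for $z=1$. So $F_p$ is strictly increasing in $p$. By compactness,
$$h_k=V_k\bigl(1+O(e^{-cn})\bigr)\qquad(k\ge\eta n).$$
By (T4) and Newton's inequalities, $V_k^2\ge(1+1/k)V_{k-1}V_{k+1}$. Therefore $h$ is log-concave, without internal zeros, from $\eta n$ on. Since it increases up to $2\eta n$, it is unimodal. ∎
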